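\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{stepx}{Step}
\newenvironment{step}[1]{\renewcommand\thestepx{#1}\stepx}{\endstepx}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{H}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\bk{\mathbf{k}}
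\newcommand\cA{\mathcal{A}}
\newcommand\tC{\mathtt{C}}
\newcommand\FI{\mathtt{FI}}
\newcommand\OI{\mathtt{OI}}
\newcommand\OIC{\mathtt{OIC}}
\newcommand\OVI{\mathtt{OVI}}
\newcommand\V{\mathtt{V}}
\newcommand\VI{\mathtt{VI}}
\newcommand\VIC{\mathtt{VIC}}
\renewcommand{\paragraph}[1]{\bigskip\noindent{\bf #1}}

\title{Noetherianity for arbitrary families of matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-36pt}
\begin{abstract}
\noindent
Let $R$ be a ring whose additive group is finitely generated, and let $G_n \subset \GL_n(R)$ be any sequence of subgroups closed under inserting rows and columns of the identity matrix. We prove that the analogue for the $G_n$ of the category of $\VIC$-modules is locally Noetherian if and only if every $G_n$ is virtually polycyclic. For finite $R$ there is thus no further condition on the groups; the case $G_n=\GL_n(R)$ is a theorem of Putman--Sam. As an application, the Betti numbers of any such sequence of virtually polycyclic groups are eventually polynomial in $n$.
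\end{abstract}

\section{Introduction}

Representation stability, which began with work of Church--Farb \cite{CF}, concerns sequences of representations $M_n$ of groups $G_n$. One assembles the groups into a category and the representations into a functor on it. To pass finiteness properties of such functors through exact sequences, one needs a Noetherian property for the category. We prove such a property for a very large class of matrix groups.

\paragraph{Local Noetherianity.}
Let $\tC$ be a category and $\bk$ a ring. A {\em $\tC$-module} over $\bk$ is a functor from $\tC$ to left $\bk$-modules. It is {\em finitely generated} if some finite collection of its elements lies in no proper submodule. The category of $\tC$-modules is {\em locally Noetherian} if finite generation is inherited by submodules. The model result is due to Church--Ellenberg--Farb--Nagpal \cite{CEFN}, who proved this for the category $\FI$ of finite sets and injections.

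\paragraph{Earlier work.}
The category attached to the groups $\GL_n(R)$ is $\VIC(R)$. Its objects are the right $R$-modules $R^n$, and a morphism is a linear map together with a left inverse. Putman--Sam \cite{PSNoncomm} proved that $\VIC(R)$-modules over a left Noetherian ring are locally Noetherian for every finite ring $R$. They deduced the same for the categories $\VI(R)$ of split injections and $\V(R)$ of all linear maps.

Several other sequences of groups have been treated individually. Over finite commutative rings, the general linear and symplectic groups are handled in \cite{PSLinear}, and Wang--Kannan \cite{WK} handle the orthogonal groups when $2$ is a unit. Among infinite groups, Sam--Snowden \cite{SSMaps} treat $\Gamma\wr S_n$ for virtually polycyclic $\Gamma$, and Putman--Sam--Snowden \cite{PSS} treat the unitriangular groups $U_n(R)$ when the additive group of $R$ is finitely generated. These proofs depend on knowing the groups explicitly. Gan--Li \cite{GL} give a general criterion, but it is for finite groups and fields $\bk$ of characteristic $0$.

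\paragraph{Families of matrix groups.}
Let $\OI$ be the category of finite totally ordered sets and order-preserving injections. We call these {\em ordered sets} and {\em embeddings}. For an ordered set $S$, let $\GL_S(R)$ be the group of invertible matrices with rows and columns indexed by $S$. An embedding $\epsilon\colon S\to T$ induces a homomorphism $\epsilon_*\colon \GL_S(R)\to\GL_T(R)$ that fills the new rows and columns with those of the identity. We call it {\em padding}.

A {\em family} $G$ over $R$ is a choice of subgroups $G_S\subset\GL_S(R)$ such that $\epsilon_*(G_S)\subset G_T$ for all embeddings $\epsilon\colon S\to T$. It is determined by the groups $G_n=G_{[n]}$, where $[n]=\{1,\ldots,n\}$. We do not assume that $G_n$ contains the permutation matrices, or that $G_{n+1}\cap\GL_n(R)=G_n$.

\begin{example}
The following are families.
\begin{compactitem}
\item The groups $\GL_n(R)$ and $U_n(R)$, and the monomial groups $\Gamma\wr S_n$ for $\Gamma\subset R^\times$.
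\item For a commutative ring $A$, the groups $\Sp_{2n}(A)$ and $\mathrm{O}_{n,n}(A)$, their standard Borel subgroups, and the unipotent radicals of these. Here $R=\Mat_2(A)$, with one block for each hyperbolic plane.
\item Any fixed term of the derived or lower central series of a family.
\item The groups generated by all paddings of an arbitrary set of invertible matrices.
\end{compactitem}
\end{example}

\paragraph{The category of a family.}
Define $\OIC(G)$ to be the following category. Its objects are the ordered sets. A morphism $S\to T$ is a pair $(\epsilon,\,gG_{T\setminus\epsilon(S)})$ consisting of an embedding $\epsilon\colon S\to T$ and a coset in $G_T$. On representatives, composition is
\[(\epsilon',g')\circ(\epsilon,g)=(\epsilon'\epsilon,\;g'\epsilon'_*(g)).\]
This is well defined since matrices padded from disjoint sets commute. The automorphism group of $S$ is $G_S$. There is a functor $\OIC(G)\to\VIC(R)$ taking $(\epsilon,g)$ to the translate by $g$ of the coordinate inclusion and projection given by $\epsilon$.

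\paragraph{Main theorem.}
If the category of $\OIC(G)$-modules is locally Noetherian, then each group ring $\bk[G_n]$ is left Noetherian. Our main theorem shows that this is the only obstruction.

\begin{maintheorem}\label{main:noetherian}
Let $R$ be a ring whose additive group is finitely generated, let $G$ be any family over $R$, and let $\bk\neq0$ be a left Noetherian ring. Then the category of $\OIC(G)$-modules over $\bk$ is locally Noetherian if and only if every $G_n$ is virtually polycyclic. In particular, it is locally Noetherian for every family over a finite ring.
\end{maintheorem}

\begin{remark}
Neither $R$ nor $\bk$ need be commutative. Taking $R$ finite and $G_n=\GL_n(R)$ gives the main theorem of \cite{PSNoncomm}; see Remark \ref{remark:recover}. The families $U_n(R)$ and $\Gamma\wr S_n$ similarly give the theorems of \cite{PSS} and \cite{SSMaps} quoted above. For the latter, recall that virtually polycyclic groups are linear over $\Z$.
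\end{remark}

The hypothesis on $R$ is also the best possible.

\begin{proposition}\label{prop:sharp}
If the additive group of $R$ is not finitely generated, then there is a family $G$ of polycyclic groups over $R$ such that the category of $\OIC(G)$-modules is not locally Noetherian over any nonzero ring.
\end{proposition}

\paragraph{Application: homology.}
For an $\OIC(G)$-module $M$, the groups $\HH_p(G_S;M_S)$ form an $\OI$-module $\HH_p(G;M)$.

\begin{maintheorem}\label{main:homology}
Let $G$ be a family of virtually polycyclic groups over a ring whose additive group is finitely generated. Let $M$ be a finitely generated $\OIC(G)$-module over a left Noetherian ring $\bk$. Then $\HH_p(G;M)$ is a finitely generated $\OI$-module for all $p$. If $\bk$ is a field, then $\dim\HH_p(G_n;M_n)$ is a polynomial in $n$ for $n\gg0$.
\end{maintheorem}

For $G_n=U_n(R)$ this is the main theorem of \cite{PSS}. It now also applies, for instance, to the maximal unipotent subgroups of $\Sp_{2n}(\Z)$ and to the Sylow $\ell$-subgroups of $\Sp_{2n}(\F_\ell)$. As in \cite{PSNoncomm, PSS}, the proof gives no explicit range.

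\paragraph{Ideas from the proof.}
We use a Gr\"obner argument based on Higman's lemma, as in \cite{PSLinear, PSNoncomm, SSGrobner}; related orderings appear earlier in work of Ahlbrandt--Ziegler \cite{AZ}. The proof in \cite{PSNoncomm} puts morphisms into a normal form using the structure of Artinian rings, and then writes down matrices that insert rows and columns. For an arbitrary family there is no normal form, and we are not given a single element of $G$.

Our main observation is that the needed matrices exist anyway. The quotient of a suitable element of $G$ by a slightly shifted copy of itself is an Eichler transformation that performs the insertion. This settles the case of finite rings without any ring theory. For infinite rings, these transformations are unipotent modulo two different primes at once, which lets us pass to a triangular subfamily. There we use a division algorithm modeled on Hall's proof \cite{Hall} that polycyclic group rings are Noetherian. Hall's proof also inspired the argument in \cite{PSS}.

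\paragraph{Conventions.}
Once an embedding has been chosen, we treat it as an inclusion and omit padding from the notation. When we pass to a subsequence, we keep the original indices.

\paragraph{Outline.}
In \S\ref{section:reduction} we reduce Theorem \ref{main:noetherian} to two statements about triangular families. We develop our two tools, deletion and insertion, in \S\ref{section:deletion} and \S\ref{section:insertion}. The two statements are proved in \S\ref{section:subfamilies} and \S\ref{section:noetherian}, and Theorem \ref{main:homology} is proved in \S\ref{section:homology}.

\section{Reduction to triangular families}\label{section:reduction}

\paragraph{Representable modules.}
For $d\geq0$, let $P_G(d)$ be the linearization of the functor on $\OIC(G)$ represented by $[d]$, so
\begin{equation}\label{eqn:rep}
P_G(d)_S=\bigoplus_{D\subset S,\ |D|=d}\bk[G_S/G_{S\setminus D}].
\end{equation}
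The finitely generated modules are the quotients of finite sums of these. Local Noetherianity therefore means that each $P_G(d)$ is Noetherian.

Call a subfamily $H\subset G$ {\em large} if each $P_G(d)$ is finitely generated as an $\OIC(H)$-module. Every finitely generated $\OIC(G)$-module is then finitely generated over $\OIC(H)$, so a large subfamily of a large subfamily is large.

\paragraph{Triangular families.}
Assume that the additive group of $R$ is finitely generated. Set $V=R\otimes_\Z\CC$ and $\rho=\dim V$. Left multiplication makes $\GL_S(R)$ act on $V^S$. A basis of $V$ gives a basis of $V^S$ indexed by $[\rho]\times S$, and we write $\hat g$ for the complex matrix of $g\in\GL_S(R)$. The entries of all the $\hat g$ lie in one finitely generated additive group $L\subset\CC$, independent of $S$.

Fix $m\geq2$ annihilating the additive torsion of $R$. The map $R\to R/mR\times\End(V)$ is injective. Thus each entry of $g$ is determined by its reduction modulo $m$ and the corresponding block of $\hat g$.

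A {\em triangular structure} consists of a basis of $V$, total orders on the sets $[\rho]\times S$ that are preserved by all embeddings, and a finitely generated torsion-free group $\Delta\subset\CC^\times$. A matrix $g$ {\em respects} it if $\hat g$ is upper triangular with diagonal entries in $\Delta$. A family is {\em triangular} if all its elements respect one triangular structure. If $R$ is finite, then $V=0$ and every family is triangular.

\begin{theorem}\label{theorem:summary}
Let $R$ be a ring whose additive group is finitely generated, let $G$ be a family of virtually polycyclic groups over $R$, and let $\bk$ be left Noetherian.
\begin{compactitem}
\item[(a)] The family $G$ has a large triangular subfamily.
\item[(b)] If $G$ is triangular, then each $P_G(d)$ is Noetherian.
\end{compactitem}
\end{theorem}

Part (a) is proved in \S\ref{section:subfamilies} and part (b) in \S\ref{section:noetherian}.

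\begin{proof}[Proof of Theorem \ref{main:noetherian}, assuming Theorem \ref{theorem:summary}]
Suppose the $G_n$ are virtually polycyclic, and let $H$ be a large triangular subfamily. Then $P_G(d)$ is finitely generated, and hence Noetherian, over $\OIC(H)$. It is therefore Noetherian over $\OIC(G)$.

Conversely, suppose $G_d$ is not virtually polycyclic. Its level $m$ congruence subgroup has finite index and embeds in $\GL_{\rho d}(\Z)$. Solvable subgroups of $\GL_{\rho d}(\Z)$ are polycyclic by Mal'cev's theorem \cite[Chapter 2]{Segal}, so the Tits alternative \cite{Tits} shows that $G_d$ contains a nonabelian free group. It thus contains an infinite strictly increasing chain of subgroups $K_i$. The kernels of the maps $\bk[G_d]\to\bk[G_d/K_i]$ form a strictly increasing chain of left ideals of $\bk[G_d]=P_G(d)_{[d]}$. These generate a strictly increasing chain of submodules of $P_G(d)$.
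\end{proof}

\begin{remark}\label{remark:recover}
Let $R$ be finite and $G_n=\GL_n(R)$. There are essentially surjective functors from $\OIC(G)$ to $\VIC(R)$, $\VI(R)$ and $\V(R)$. To recover the main theorem of \cite{PSNoncomm}, it suffices to see that representable modules pull back to finitely generated modules. The first two functors are full, since a complement of $R^d$ in $R^n$ is isomorphic to $R^{n-d}$ by the Krull--Schmidt theorem. For the third, an $n\times d$ matrix with $n>|R|^d$ has two equal rows, so after a row operation it comes from an $(n-1)\times d$ matrix.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose $a_2,a_3,\ldots\in R$ such that $a_n\notin R_{n-1}$, where $R_n$ is the additive group generated by the $a_l$ with $l\leq n$. Let $G_n$ be generated by the elementary matrices $1+aE_{ij}$ with $i<j$ and $a\in R_n$. These finitely generated nilpotent groups form a family. In the summand of $P_G(1)_{[n]}$ with $D=\{n\}$, let $\xi_n=[1+a_nE_{n-1,n}]-[1]$.

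The $(n-1,n)$-entry is a homomorphism $G_n\to R$ vanishing on $G_{n-1}$. It induces a map from this summand to $\bk[R/R_{n-1}]$, which we extend by zero on the other summands. This map does not kill $\xi_n$. It does kill every image of $\xi_l$ for $l<n$: if such an image lies in our summand, then the $(n-1,n)$-entries of its two terms differ by $0$ or $a_l$. The submodule generated by all the $\xi_n$ is therefore not finitely generated.
\end{proof}

\section{Deleting rows and columns}\label{section:deletion}

Say that $g\in\GL_S(R)$ is {\em trivial on} $I\subset S$ if $g\in\GL_{S\setminus I}(R)$. An element of $G_S$ that is trivial on $I$ need not lie in $G_{S\setminus I}$. We will show that long trivial intervals can nevertheless be shortened.

\paragraph{Higman's lemma.}
We use Higman's lemma \cite{Higman} for the well partially ordered set $\Omega\times\N^N$, in the following form.

\begin{lemma}\label{lemma:higman}
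Let $\Omega$ be a finite set and let $N\geq0$. Let $S_1,S_2,\ldots$ be ordered sets whose points carry labels in $\Omega$ and weights in $\N^N$. After passing to a subsequence, for all $i<j$ there is an embedding $S_i\to S_j$ that preserves labels and weakly increases each component of each weight.
\end{lemma}

\paragraph{Words.}
Fix $B\subset S$. A {\em word} on $S$ is a pair $x=(z,\zeta)$ of matrices over $R$, of sizes $S\times B$ and $B\times S$. Its {\em letter} at $s\in S$ consists of row $s$ of $z$ and column $s$ of $\zeta$. Words can be restricted to subsets, and we extend them by zero to larger sets. The group $\GL_S(R)$ acts by $g(z,\zeta)=(gz,\zeta g^{-1})$. If $S\subset S'$ and $g\in\GL_S(R)$, then for each word $x'$ on $S'$ we have
\begin{equation}\label{eqn:local}
(gx')|_S=g(x'|_S)\quad\text{and}\quad(gx')|_{S'\setminus S}=x'|_{S'\setminus S}.
\end{equation}
Let $e_B$ be the $S\times B$ matrix of the coordinate inclusion, let $e_B^*$ be its transpose, and set $\iota_B=(e_B,e_B^*)$. Then $g$ is trivial on $B$ if and only if $g\iota_B=\iota_B$.

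\paragraph{A chain condition.}
Write $S'+S''$ for the concatenation of two ordered sets, and regard its two parts as having different colors. A {\em two-colored family} is a choice of subgroups of the groups $\GL_{S'+S''}(R)$ that is closed under padding along color-preserving embeddings.

\begin{lemma}\label{lemma:acc}
A chain $H^1\subset H^2\subset\cdots$ of two-colored families over $R$ stabilizes in each of the following cases:
\begin{compactitem}
\item[(a)] $R$ is finite;
\item[(b)] the additive group of $R$ is finitely generated, and all elements of all the $H^i$ respect one triangular structure.
\end{compactitem}
\end{lemma}

\begin{proof}
(a) We sift as in the Schreier--Sims algorithm. For $g\neq1$, let $s(g)$ be the first point on which $g$ is not trivial. Let $\nu(g)\geq1$ be the number of letters at which $g\iota_{\{s(g)\}}$ differs from $\iota_{\{s(g)\}}$.

If the chain does not stabilize, we can assume it is strictly increasing. Choose colored sets $S_i$ with $H^i_{S_i}\neq H^{i+1}_{S_i}$. Choose $g_i\in H^{i+1}_{S_i}\setminus H^i_{S_i}$ with $s(g_i)$ as late as possible and, subject to this, with $\nu(g_i)$ minimal. Label each point of $S_i$ by its color, its letter in $g_i\iota_{\{s(g_i)\}}$, and whether it equals $s(g_i)$. Lemma \ref{lemma:higman} gives $i<j$ and a label-preserving embedding $S_i\subset S_j$. Write $s=s(g_i)=s(g_j)$.

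The element $g=g_i^{-1}g_j$ lies in $H^{j+1}_{S_j}\setminus H^j_{S_j}$ and is trivial on all points before $s$. By \eqref{eqn:local}, the word $g\iota_{\{s\}}$ differs from $\iota_{\{s\}}$ in exactly $\nu(g_j)-\nu(g_i)$ letters. So either $s(g)>s$, or $s(g)=s$ and $\nu(g)<\nu(g_j)$. Both contradict the choice of $g_j$.

(b) By (a), the reductions of the $H^i$ modulo $m$ stabilize. It is enough to show that the kernels of reduction stabilize too. We can thus assume that all our matrices are $1$ modulo $m$, so that $g$ is determined by $\hat g$, and that the chain is strictly increasing.

Order the matrix positions $(p,q)$ with $p\leq q$ in $[\rho]\times S$ as follows: first list the diagonal positions in order, and then the rest by $q$ and then by $p$. The {\em leading position} of $g\neq1$ is the first at which $\hat g$ differs from the identity. For any position, the matrices agreeing with the identity at all earlier positions form a group. On this group, the entry at that position is a homomorphism to $\Delta$ or to $L$, according to whether the position is diagonal.

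Choose $S_i$ as before, and choose $g_i\in H^{i+1}_{S_i}\setminus H^i_{S_i}$ with its leading position as late as possible. By Lemma \ref{lemma:higman}, after passing to a subsequence there are color-preserving embeddings $S_i\subset S_j$ for $i<j$ that match up the leading positions. The leading entries then all lie in the same finitely generated abelian group, $\Delta$ or $L$. So for some $j$, the leading entry of $g_j$ lies in the subgroup generated by the earlier ones. Multiplying $g_j$ by a suitable product of the $g_i^{\pm1}$ with $i<j$ gives an element of $H^{j+1}_{S_j}\setminus H^j_{S_j}$ with a later leading position, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:delete}
Let $G$ be a triangular family, for instance any family over a finite ring. There is some $t\geq1$ with the following property. If $g\in G_S$ is trivial on an interval $I\subset S$, and $I'\subset I$ satisfies $|I\setminus I'|\geq t$, then $g\in G_{S\setminus I'}$.
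\end{lemma}

\begin{proof}
The groups $H^i_{S'+S''}=G_{S'+[i]+S''}\cap\GL_{S'+S''}(R)$ form an increasing chain of two-colored families. By Lemma \ref{lemma:acc}, there is some $t$ with $H^i=H^t$ for all $i\geq t$.
\end{proof}

We call such a $t$ a {\em deletion constant} for $G$. Any larger integer is also one.

\section{Inserting rows and columns}\label{section:insertion}

This section contains the heart of the argument.

\paragraph{Frames.}
We first reserve some room around the set $D$ appearing in \eqref{eqn:rep}. A {\em $t$-frame} on a pair $D\subset S$ consists of disjoint intervals $J_1<\cdots<J_r$ of $S$ and subintervals $A_a\subset B_a\subset J_a$ such that
\begin{compactitem}
\item $D\subset A_1\cup\cdots\cup A_r$,
\item $|A_a\setminus D|\geq t$ and $|B_a\setminus A_a|\geq t$ for all $a$, and
\item each $F_a=J_a\setminus B_a$ is an interval with $|F_a|\geq|B_a|+t$.
\end{compactitem}
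Write $A$, $B$ and $J$ for the unions of the $A_a$, the $B_a$ and the $J_a$. Two frames have the same {\em shape} if there is an order-preserving bijection between their sets $J$ that matches up $D$ and all these intervals. A {\em framed embedding} is an embedding that extends this bijection.

\begin{lemma}\label{lemma:frames}
Let $D_i\subset S_i$ be pairs with $|D_i|=d$ and $|S_i|\to\infty$, and let $t\geq1$. After passing to a subsequence, these pairs have $t$-frames of the same shape.
\end{lemma}

\begin{proof}
If $d=0$, take $r=0$. Otherwise, $D_i$ cuts $S_i\setminus D_i$ into $d+1$ gaps. Pass to a subsequence along which the size of each gap is constant or tends to infinity. Call the gaps of the second kind long; there is at least one. Removing the long gaps leaves a fixed number of intervals of constant sizes, each adjacent to a long gap. Extend the $a^{\text{th}}$ of these into one adjacent long gap in three stages: by $t$ points to get $A_a$, by $t$ more to get $B_a$, and by $|B_a|+t$ more to get $J_a$. For large $i$ this is possible and the $J_a$ are disjoint.
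\end{proof}

\paragraph{An ordering of words.}
For the rest of this section, let $G$ be a family over a finite ring, let $t$ be a deletion constant for $G$, and fix a shape of $t$-frames. For a framed set $S$ of this shape, let
\[X_S=G_S\cdot\iota_B.\]
The letters of these words lie in a finite set independent of $S$. Fix a total order on that set.

A {\em core} of $x\in X_S$ is a set $C$ with $J\subset C\subset S$ and $x|_C\in X_C$. For example, $S$ is a core. Order the subsets of $S$ by cardinality, breaking ties lexicographically, and let $C(x)$ be the least core of $x$. We totally order $X_S$ by comparing
\begin{compactitem}
\item first the sets $C(x)$,
\item then the words $x|_{C(x)}$, lexicographically, and
\item finally the words $x$, lexicographically.
\end{compactitem}
A word $x\in X_S$ also determines a labeling of $S$ by a fixed finite set. The label of $s$ records the letter of $x$ at $s$, whether $s\in C(x)$, and the position of $s$ in $J$ if $s\in J$. A label-preserving embedding is automatically framed.

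\begin{proposition}\label{prop:insert}
Let $x\in X_S$ and $x'\in X_{S'}$, and let $S\subset S'$ be a label-preserving embedding. Then there is some $\psi\in G_{S'}$ such that
\begin{compactitem}
\item[(i)] $\psi x=x'$,
\item[(ii)] $(\psi-1)^3=0$, and
\item[(iii)] $\psi y<x'$ for all $y\in X_S$ with $y<x$.
\end{compactitem}
\end{proposition}

\begin{proof}
We have $x'|_S=x$ and $C(x)\subset C(x')$. The set $C(x)$ is a core of $x'$, and $C(x')$ is a core of minimal size, so the two are equal. Call this set $C$.

\begin{step}{1}
We isolate the letters to be inserted.
\end{step}

Let $(c,b)$ be the word on $S'$ that is zero on $S$ and agrees with $x'$ elsewhere. Write $x=g\iota_B$ and $x'=g'\iota_B$ with $g\in G_S$ and $g'\in G_{S'}$, and set $f=g^{-1}g'\in G_{S'}$. Since $f\iota_B=g^{-1}x'$, equation \eqref{eqn:local} gives
\[fe_B=e_B+c\quad\text{and}\quad e_B^*f^{-1}=e_B^*+b.\]
Multiplying these gives $1=(e_B^*+b)(e_B+c)=1+bc$, so $bc=0$.

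\begin{step}{2}
We find a copy $B'\subset J\setminus B$ of $B$ such that, with $v=e_B-e_{B'}$, the matrix
\[\theta=1+cv^*-vb-cb\]
lies in $G_{S'}$.
\end{step}

For each $a$, insert a new copy $B'_a$ of $B_a$ into $S'$ between $B_a$ and $F_a$. Let $B'$ be the union of these, and let $S''=S'\sqcup B'$. We identify $B'$ with $B$ to index the columns of $e_{B'}$. Then $v^*v=2$, and $\tau=1-vv^*$ is the permutation matrix exchanging $B$ with $B'$.

The matrix $\tau$ need not lie in $G_{S''}$. However, each $B_a\cup B_a'$ is an interval, so the map $S'\to S''$ that moves $B$ to $B'$ and fixes all other points is an embedding. Padding $f^{-1}$ along it gives $\tau f^{-1}\tau$. It follows that $f\tau f^{-1}\tau\in G_{S''}$.

Since $f$ is trivial on $B'$, we have $fv=v+c$ and $v^*f^{-1}=v^*+b$. Also $v^*c=0$ and $bv=0$. Therefore
\[f\tau f^{-1}\tau=\bigl(1-(v+c)(v^*+b)\bigr)(1-vv^*)=1+cv^*-vb-cb.\]
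This matrix is trivial on each interval $F_a$. By Lemma \ref{lemma:delete}, it remains in our family after we delete $|B_a|$ points from each $F_a$. The resulting ordered set is isomorphic to $S'$, by an isomorphism that carries each $B_a'$ into $F_a$ and fixes $B$ and $S'\setminus J$ pointwise. This gives the desired $\theta\in G_{S'}$.

\begin{step}{3}
We construct $\psi$ and verify (i) and (ii).
\end{step}

Choose $h\in G_C$ with $x|_C=h\iota_B$, and set $\psi=h\theta h^{-1}$. We have $(\theta-1)^2=-2cb$ and $(\theta-1)^3=0$, which gives (ii).

Since $C\subset S$, we have $hc=c$ and $bh^{-1}=b$. Using $\theta^{-1}=1-cv^*+vb-cb$, we find that every word $y=(z,\zeta)$ on $S$ satisfies
\begin{equation}\label{eqn:write}
\psi y=\bigl(z+c\,(v^*h^{-1}z),\ \zeta+(\zeta hv)\,b\bigr).
\end{equation}
The matrices $v^*h^{-1}$ and $hv$ are supported on $C$. So $(\psi y)|_S=y$, and the letters of $\psi y$ on $S'\setminus S$ depend only on $y|_C$. For $y=x$, the two inner factors in \eqref{eqn:write} are $v^*e_B=1$ and $e_B^*v=1$. This gives (i).

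\begin{step}{4}
We verify (iii).
\end{step}

Let $y\in X_S$ satisfy $y<x$. Since $(\psi y)|_S=y$, the set $C(y)$ is a core of $\psi y$, so $C(\psi y)\leq C(y)\leq C$. If $C(\psi y)<C$, we are done. Otherwise these three sets are equal, and we are again done unless $y|_C=x|_C$. In that case $y$ is lexicographically less than $x$, and $\psi y$ and $\psi x$ have the same letters on $S'\setminus S$. So $\psi y$ is lexicographically less than $\psi x=x'$.
\end{proof}

\section{Triangular families: existence}\label{section:subfamilies}

We now prove part (a) of Theorem \ref{theorem:summary}. We need three lemmas. The first is our source of large subfamilies.

\begin{lemma}\label{lemma:large}
Let $G$ be a family, let $R'$ be a finite ring, and let $\pi\colon G_S\to\GL_S(R')$ be homomorphisms that commute with padding. Let $H\subset G$ be a subfamily containing every $g$ with $(\pi(g)-1)^3=0$. Then $H$ is large.
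\end{lemma}

\begin{proof}
Otherwise, some $P_G(d)$ has an infinite sequence of basis elements $g_iG_{S_i\setminus D_i}$, none of which is the image of an earlier one under an $\OIC(H)$-morphism. Each $H_S$ contains $\ker\pi$ and so has finite index in $G_S$. It follows that $|S_i|\to\infty$.

Let $t$ be a deletion constant for the family $\pi(G)$. By Lemma \ref{lemma:frames}, we can assume that the $D_i\subset S_i$ have $t$-frames of the same shape. Apply Lemma \ref{lemma:higman} and Proposition \ref{prop:insert} to the words $\pi(g_i)\iota_B$. We get $i<j$, a framed embedding $S_i\subset S_j$, and $\psi\in\pi(G_{S_j})$ with
\[\psi\pi(g_i)\iota_B=\pi(g_j)\iota_B\quad\text{and}\quad(\psi-1)^3=0.\]
The element $\pi(g_j)^{-1}\psi\pi(g_i)$ is trivial on $B$. By Lemma \ref{lemma:delete}, it equals $\pi(\kappa)$ for some $\kappa\in G_{S_j\setminus D_j}$. Then $h=g_j\kappa g_i^{-1}$ satisfies $\pi(h)=\psi$, so $h\in H_{S_j}$. But $hg_iG_{S_j\setminus D_j}=g_jG_{S_j\setminus D_j}$, a contradiction.
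\end{proof}

The second is a standard fact related to the neatness of congruence subgroups \cite[\S17]{Borel}.

\begin{lemma}\label{lemma:neat}
Let $p$ be an odd prime and let $g\in\GL_N(\Z)$ satisfy $g\equiv1\pmod p$. Then $g$ lies in the identity component of every algebraic subgroup of $\GL_N(\CC)$ that contains it.
\end{lemma}

\begin{proof}
It suffices to show that $g$ lies in the Zariski closure of $\langle g^n\rangle$ for each $n\geq1$. This closure is cut out by polynomials with rational coefficients. For such a polynomial $\phi$, the function $z\mapsto\phi(\exp(z\log g))$ is given by a power series converging on $\Z_p$. It vanishes on $n\Z$, so it is zero by Strassmann's theorem. Now take $z=1$.
\end{proof}

The third says that triangularizations of the individual groups can be chosen compatibly.

\begin{lemma}\label{lemma:compatible}
Let $G$ be a family over a ring whose additive group is finitely generated. Assume that each $G_S$ preserves a complete flag in $V^S$. Then $G$ satisfies the definition of a triangular family, except that $\Delta$ may have torsion.
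\end{lemma}

\begin{proof}
Let $G_\Q$ be the union of the $G_S$ over finite $S\subset\Q$. It acts on $\bigoplus_\Q V$. Let $\cA$ be the algebra of operators that it spans. By hypothesis, every commutator $aa'-a'a$ in $\cA$ is nilpotent. Order automorphisms of $\Q$ act on $G_\Q$ and on $\cA$ by relabeling.

Write $a_{st}\in\End(V)$ for the blocks of $a\in\cA$. Let $E\subset\End(V)$ be the algebra generated by all blocks of all elements of $G_\Q$. Let $E^+$ and $E^-$ be the spans of the blocks $g_{st}$ with $s<t$ and with $s>t$, respectively.

\begin{step}{1}
The subspaces $E^\pm$ are two-sided ideals of $E$.
\end{step}

Consider blocks $g_{st}$ of $g\in G_S$ and $h_{t'u}$ of $h\in G_T$. After relabeling $T$, we can assume that $t'=t$ and that $T$ lies in an interval of $\Q$ meeting $S$ only in $t$. Then
\begin{equation}\label{eqn:product}
(gh)_{su}=g_{st}h_{tu},\qquad\text{and}\qquad(gh)_{us}=0\ \text{ if $s\neq t\neq u$}.
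\end{equation}
If $s\neq t$, then $u$ and $t$ lie on the same side of $s$. So the $E^\pm$ are right ideals. Shrinking $S$ instead of $T$ shows that they are left ideals.

\begin{step}{2}
On each composition factor $W$ of the $E$-module $V$, either $E^+$ or $E^-$ acts as zero.
\end{step}

By Burnside's theorem, $E$ maps onto the simple algebra $\End(W)$. If the assertion fails, then $E^+$ and $E^-$ both map onto it. So the identity of $W$ is a sum of products of two elements of $E^+$. By \eqref{eqn:product} and relabeling, some $a\in\cA$ has $a_{01}=1$ and $a_{10}=0$ on $W$.

Choose rationals $0'$ and $1'$ very slightly larger than $0$ and $1$, and set $\alpha=e_0-e_{0'}$ and $\beta=e_1-e_{1'}$. Take the alternating sum of the four elements obtained from $a$ by moving neither, one, or both of $0$ and $1$ to $0'$ and $1'$. All blocks other than $a_{01}$ and $a_{10}$ cancel, so this sum acts on $\bigoplus_\Q W$ as $\alpha\beta^*$. Using $E^-$, we similarly get an element acting as $\beta\alpha^*$. Their commutator acts as $2(\alpha\alpha^*-\beta\beta^*)$, which has $4$ as an eigenvalue. This contradicts nilpotence.

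\begin{step}{3}
We construct the basis, the orders, and $\Delta$.
\end{step}

By Step 2, the algebra $\cA$ is block upper or block lower triangular on $\bigoplus_\Q W$. So $a\mapsto a_{ss}$ is an algebra homomorphism $\cA\to\End(W)$, and its image does not depend on $s$. Commutators in this image are nilpotent, so by Burnside's theorem it is upper triangular in some basis of $W$.

Lift these bases to a basis of $V$. Order $[\rho]\times S$ first by composition factor, starting with the submodule. Within a factor $W$, order by the point of $S$, increasingly if $E^-$ acts as zero on $W$ and decreasingly otherwise. Finally, order by the basis of $W$. Embeddings preserve these orders, and every $\hat g$ is upper triangular.

For each $i\in[\rho]$, the diagonal entry at $(i,s)$ is a homomorphism $G_\Q\to\CC^\times$. Its image is independent of $s$ and lies in $L$. The additive span of this image is thus an order in a number field, so the image is finitely generated by Dirichlet's unit theorem. Let $\Delta$ be generated by these $\rho$ images.
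\end{proof}

\begin{proof}[Proof of part (a) of Theorem \ref{theorem:summary}]
We can assume that $V\neq0$. Let $H_S\subset G_S$ be the preimage of the identity component of the Zariski closure of the image of $G_S$ in $\GL(V^S)$. Padding is a homomorphism of algebraic groups, so $H$ is a subfamily.

Suppose $g\in G_S$ satisfies $(g-1)^3\equiv0\pmod{15}$. Then $g^3\equiv1\pmod3$ and $g^5\equiv1\pmod5$. Lemma \ref{lemma:neat}, applied to the lattice $(R/\text{torsion})^S$, shows that $g^3$ and $g^5$ lie in $H_S$. Hence $g\in H_S$. By Lemma \ref{lemma:large} with $R'=R/15R$, the subfamily $H$ is large.

Since $G_S$ is virtually solvable, the identity component above is solvable. By the Lie--Kolchin theorem, Lemma \ref{lemma:compatible} applies to $H$. It remains to remove the torsion from $\Delta$. Write $\Delta=\mu\times\Delta_0$ with $\mu$ finite cyclic and $\Delta_0$ torsion-free, and embed $\mu$ in $\F^\times$ for a finite field $\F$. For $g\in H_S$, let $\pi(g)\in\GL_S(\F^\rho)$ be the diagonal matrix recording the $\mu$-components of the diagonal entries of $\hat g$. If $(\pi(g)-1)^3=0$, then $\pi(g)=1$. So $\ker\pi$ is large in $H$ by Lemma \ref{lemma:large}, and it is triangular with diagonal entries in $\Delta_0$.
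\end{proof}

\section{Triangular families: local Noetherianity}\label{section:noetherian}

\begin{proof}[Proof of part (b) of Theorem \ref{theorem:summary}]
Let $\delta\colon G_S\to\Delta^{[\rho]\times S}$ be the homomorphism recording the diagonal of $\hat g$. We write its target additively. The kernels $U_S$ form a subfamily $U$. Let a bar denote reduction modulo $m$, and let $t$ be a deletion constant for both $G$ and $\overline U$.

Assume for a contradiction that $P_G(d)$ has a chain of submodules $N^1\subsetneq N^2\subsetneq\cdots$.

\begin{step}{1}
We reduce to a single summand of \eqref{eqn:rep}.
\end{step}

Order the $d$-element subsets of $S$ lexicographically. Let $N^i(S,D)\subset\bk[G_S/G_{S\setminus D}]$ consist of the $D$-components of those elements of $N^i_S$ whose later components vanish. This is a $\bk[G_S]$-submodule, and an embedding $S\subset S'$ maps $N^i(S,D)$ to $N^i(S',D)$.

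If $N^i(S,D)=N^{i+1}(S,D)$ for all $D$, then cancelling last components shows that $N^i_S=N^{i+1}_S$. So there are pairs $D_i\subset S_i$ with $N^i(S_i,D_i)\neq N^{i+1}(S_i,D_i)$. The group ring of a virtually polycyclic group over a left Noetherian ring is left Noetherian (Hall \cite{Hall}; see \cite[Theorem 1.5.12]{MR}). Each isomorphism class of pairs therefore occurs only finitely often, so $|S_i|\to\infty$. By Lemma \ref{lemma:frames}, we can assume that these pairs have $t$-frames of the same shape.

From now on, all sets are framed with this shape. Let $X_S=\overline U_S\cdot\iota_B$, ordered as in \S\ref{section:insertion}.

\begin{step}{2}
We introduce coordinates.
\end{step}

For $g\in G_S$, let $y(g)$ consist of the following data:
\begin{compactitem}
\item[(1)] the diagonal $\delta(g)$;
\item[(2)] the word $\bar g\iota_B$;
\item[(3)] the columns of $\hat g$ and the rows of $\hat g^{-1}$ indexed by $[\rho]\times A$.
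\end{compactitem}
Let $Y_S$ be the set of all $y(g)$. The group $G_S$ acts on it by $hy(g)=y(hg)$. If $g$ fixes $y(1)$, then $g$ is trivial on $A$ both modulo $m$ and on $V^S$, and hence over $R$. Lemma \ref{lemma:delete} then gives $g\in G_{S\setminus D}$. So there is an equivariant surjection $Y_S\to G_S/G_{S\setminus D}$.

Let $M^i_S\subset\bk[Y_S]$ be the preimage of $N^i(S,D)$. A framed embedding $S\subset S'$ induces an injection $Y_S\to Y_{S'}$, given by extension by zero, and this takes $M^i_S$ into $M^i_{S'}$.

Choose bases of the free abelian groups $\Delta$ and $L$. A point of $Y_S$ is then described by a list of {\em coordinates} $\chi_1,\chi_2,\ldots$, which come in three types.
\begin{compactitem}
\item[(1)] First come the integer components of $\delta$, listed in the order of $[\rho]\times S$.
\item[(2)] Next comes the word, regarded as a single coordinate.
\item[(3)] Last come the integer components of the entries in (3). We read the columns one at a time, each from bottom to top, and then the rows one at a time, each from left to right.
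\end{compactitem}
The diagonal, the columns and the rows all have their entries indexed by $[\rho]\times S$. So each integer coordinate belongs to a point of $S$, and each point carries the same number of them, a number depending only on the shape. Framed embeddings preserve the order of the old coordinates.

Elements of $U_S$ do not change $\delta$. An upper unitriangular matrix also preserves the position and value of the last nonzero entry of a column, and of the first nonzero entry of a row. This gives the following.
\begin{quote}
$(\ast)$ Suppose two points of $Y_S$ first differ at an integer coordinate. After applying a framed embedding or an element of $U$, they still first differ at that coordinate, and by the same amount.
\end{quote}

\begin{step}{3}
We define leading terms.
\end{step}

Let $\xi\in\bk[Y_S]$ be nonzero, with support $Z_0$. Define $Z_l$ inductively to be the subset of $Z_{l-1}$ on which $\chi_l$ is maximal. Call $\xi$ {\em normalized} if $\delta=0$ on the set that remains after the coordinates of type (1). We continue past type (1) only in this case. The remaining words then lie in $X_S$, so their maximum makes sense. The last $Z_l$ is a single point, the {\em leading point} of $\xi$.

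For an integer coordinate, let $w_l$ be the maximum minus the minimum of $\chi_l$ on $Z_{l-1}$. For the word coordinate, let $w_l\in X_S$ be the maximum. Call $(w_1,w_2,\ldots)$ the {\em profile} of $\xi$. For fixed $S$, the profiles are well-ordered lexicographically. Since $G_S$ acts on $\delta$ by translations, every nonzero $\xi$ has a normalized $G_S$-translate, and this has the same $w_l$ of type (1).

Let $\xi$ be normalized with leading point $y$. Define $Q(\xi)$ to be the set of $y'\in Y_S\setminus\{y\}$ such that, at the first coordinate $\chi_l$ where $y'$ and $y$ differ,
\[\chi_l(y')<\chi_l(y),\qquad\text{and}\qquad\chi_l(y)-\chi_l(y')\leq w_l\ \text{ if $\chi_l$ is an integer coordinate}.\]
By construction, $\xi$ is supported on $\{y\}\cup Q(\xi)$.

\begin{claim}
Every nonzero $\xi'$ supported on $Q(\xi)$ has a normalized translate whose profile is less than that of $\xi$.
\end{claim}

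\begin{proof}[Proof of claim]
Each point in the support of $\xi'$ has a first coordinate at which it differs from $y$. Let $\chi_l$ be the latest of these. Use primes for the data attached to $\xi'$. By induction on $k<l$, the set $Z'_k$ consists of the points of the support that agree with $y$ through $\chi_k$, and $w'_k\leq w_k$. Every point of $Z'_{l-1}$ differs from $y$ at $\chi_l$, so $w'_l<w_l$. If $\chi_l$ has type (2) or (3), then $\xi'$ is already normalized. If it has type (1), then normalizing does not change $w'_1,\ldots,w'_l$.
\end{proof}

\begin{step}{4}
We derive a contradiction.
\end{step}

Choose a normalized $\xi_i\in M^{i+1}_{S_i}\setminus M^i_{S_i}$ of minimal profile. Let $y_i$ be its leading point and let $\alpha_i\in\bk$ be the coefficient of $y_i$. Write $y_i=y(g_i)$. Then $g_i\in U_{S_i}$, and we set $x_i=\bar g_i\iota_B\in X_{S_i}$.

Label $S_i$ using $x_i$, and weight each point by the numbers $w_l$ of its integer coordinates. By Lemma \ref{lemma:higman}, we can assume that for $i<j$ there are embeddings $S_i\subset S_j$ that preserve labels and weakly increase weights. Since $\bk$ is left Noetherian, for some $j$ we can write $\alpha_j=\sum_{i<j}\lambda_i\alpha_i$ with $\lambda_i\in\bk$.

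For each $i<j$, let $\psi_i\in\overline U_{S_j}$ be the element that Proposition \ref{prop:insert} gives for $x_i$ and $x_j$. Then $\bar g_j^{-1}\psi_i\bar g_i$ is trivial on $B$. By Lemma \ref{lemma:delete} for $\overline U$, it is the reduction of some $\kappa_i\in U_{S_j\setminus A}$. This $\kappa_i$ fixes $y(1)$. So $u_i=g_j\kappa_ig_i^{-1}\in U_{S_j}$ satisfies
\[u_iy_i=y_j\quad\text{and}\quad\bar u_i=\psi_i.\]
Moreover, $u_iQ(\xi_i)\subset Q(\xi_j)$. For points that first differ from $y_i$ at an integer coordinate, this follows from $(\ast)$ and the inequality of weights. For points that first differ at the word coordinate, it is part (iii) of Proposition \ref{prop:insert}.

Each $u_i\xi_i$ lies in $M^{i+1}_{S_j}\subset M^j_{S_j}$. Hence
\[\xi'=\xi_j-\sum_{i<j}\lambda_iu_i\xi_i\]
lies in $M^{j+1}_{S_j}\setminus M^j_{S_j}$, as do its $G_{S_j}$-translates. The coefficient of $y_j$ in $\xi'$ is zero, so $\xi'$ is supported on $Q(\xi_j)$. The claim now contradicts the minimality of the profile of $\xi_j$.
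\end{proof}

\section{Homology}\label{section:homology}

We close by deducing Theorem \ref{main:homology}. As in \cite{PSS}, the idea is to control $\HH_p$ using lower homology groups with auxiliary coefficients.

\begin{proof}[Proof of Theorem \ref{main:homology}]
By Theorem \ref{main:noetherian} for $G$ and for the trivial family, the categories of $\OIC(G)$-modules and of $\OI$-modules are locally Noetherian. We induct on $p$, starting from $\HH_{-1}=0$. Assume that $\HH_{p-1}(G;M)$ is finitely generated for all finitely generated $M$.

First consider $h=\HH_p(G;\bk)$. The augmentation $P_G(1)\to\bk$ is surjective on nonempty sets, and its kernel $K$ is finitely generated. Shapiro's lemma and \eqref{eqn:rep} give natural isomorphisms
\begin{equation}\label{eqn:shapiro}
\HH_p(G;P_G(d))_S\cong\bigoplus_{D\subset S,\ |D|=d}h_{S\setminus D}.
\end{equation}
For $S\neq\emptyset$, let $Q_S$ be the cokernel of $\bigoplus_{s\in S}h_{S\setminus\{s\}}\to h_S$, and set $Q_\emptyset=0$. The long exact sequence in homology embeds the $\OI$-module $Q$ in $\HH_{p-1}(G;K)$, so $Q$ is finitely generated. By induction on $|S|$, lifts of its generators together with a generator of the cyclic $\bk$-module $h_\emptyset$ generate $h$.

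Say $h$ is generated on sets of size at most $n$. Then \eqref{eqn:shapiro} is generated on sets of size at most $n+d$, and its values are finitely generated $\bk$-modules. So it is finitely generated.

For a general $M$, choose an exact sequence $0\to M'\to P\to M\to0$ with $P$ a finite sum of representable modules. Then $M'$ is finitely generated, and the exact sequence
\[\HH_p(G;P)\longrightarrow\HH_p(G;M)\longrightarrow\HH_{p-1}(G;M')\]
completes the induction. The last assertion holds because the dimensions of a finitely generated $\OI$-module over a field are eventually polynomial \cite[Proposition 3.5]{PSS}.
\end{proof}

\end{document}
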